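\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\ran}{{\rm ran}\,}
\newcommand{\br}{\langle}
\newcommand{\kt}{\rangle}

\begin{document}

\title{Pseudo-Supersymmetry without Diagonalizability or Discreteness of the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when two Hamiltonians can be written as $H_1=L^\sharp L$ and $H_2=LL^\sharp$, assuming only that they have a Jordan form over their spectra. The spectra may be unbounded, complex or continuous, and zero may be an embedded eigenvalue of any multiplicity. Besides isospectrality and a matching of the zero modes, the answer involves a parity condition on the Jordan blocks at small real energies. For Hamiltonians without a Jordan form we give a criterion that applies when zero is not in the essential spectrum. We then show that the pseudo-Hermiticity required there cannot be weakened to similarity to the adjoint. We construct a $PT$-symmetric Hamiltonian with simple eigenvalues $1,2,3,\dots$ and a Schauder basis of eigenvectors that is similar to its adjoint but is not pseudo-Hermitian. This also yields a bounded invertible operator that is similar to its adjoint and is not a product of two Hermitian operators, which answers a question of Radjavi and Williams.
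\end{abstract}

\section{Introduction}

In \cite[Theorem~3]{m1} Mostafazadeh considered two diagonalizable Hamiltonians with discrete, conjugation-symmetric spectra. He proved that they are {\em pseudo-superpartners},
\begin{equation}
H_1=L^\sharp L,\qquad H_2=LL^\sharp,\qquad L^\sharp:=\eta_1^{-1}L^\dagger\eta_2,
\label{ps}
\end{equation}
exactly when their nonzero eigenvalues agree with multiplicity, and he expected discreteness to be inessential. Jordan blocks were later admitted in the study of pseudo-Hermiticity \cite{m2,ss} and of Darboux transformations \cite{acs}. For matrices, the pairs (\ref{ps}) are completely described by canonical forms \cite{mmx,rw2}; see also \cite{kr} and, for general products $AB$ and $BA$, \cite{fl}. In infinite dimensions, \cite{rw1,prw} compare the spectra, sign types and critical points of a given pair (\ref{ps}), which gives necessary conditions.

The purpose of this article is to find necessary and sufficient conditions in infinite dimensions with neither diagonalizability nor discreteness. This leads to the question of whether a Hamiltonian that is similar to its adjoint, or {\em weakly pseudo-Hermitian} \cite{sol}, must be pseudo-Hermitian. It is so for matrices, and under a spectral condition on the similarity \cite{m3}. For bounded invertible operators the question is equivalent to one that goes back to Radjavi and Williams \cite{rad}: is every such operator that is similar to its adjoint a product of two Hermitian operators? We know of no earlier answer, and we show that it is negative.

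Our Hilbert spaces are separable, the Hamiltonians and $L$ are closed and densely defined, and operator identities include domains. As in \cite{m3}, a {\em metric} is a bounded Hermitian operator with a bounded inverse. It need not be positive. The $\eta_i$ in (\ref{ps}) are metrics, and $H$ is {\em pseudo-Hermitian} if $H^\dagger=\eta H\eta^{-1}$ for a metric $\eta$. Similarities are bounded with bounded inverses. The series used in \cite{m1} define metrics when the eigenvectors form a Riesz basis, and we read the theorem of \cite{m1} in this sense. Section~7 shows that a Schauder basis would not be enough.

Section~2 collects basic facts and defines Jordan forms. Sections~3 and~4 treat the zero modes and the small real energies. In Section~5 we obtain the main classification, Theorem~1. Section~6 deals with Hamiltonians that have no Jordan form, Section~7 contains the counterexample, and Section~8 summarizes what is settled and what is not.

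\section{Pseudo-Superpartners and Jordan Forms}

We write ``partners'' for pseudo-superpartners and use the following facts.
\begin{enumerate}
\item[(a)] The partner relation is symmetric, because $L^{\sharp\sharp}=L$. It survives separate similarities $H_i\to W_iH_iW_i^{-1}$: replace $L$ by $W_2LW_1^{-1}$ and $\eta_i$ by $(W_i^{-1})^\dagger\eta_iW_i^{-1}$. It passes to finite direct sums, and to countable ones if $L$ and $\eta_i^{\pm1}$ are uniformly bounded.
\item[(b)] Equations (\ref{ps}) imply that $LH_1=H_2L$, that $L^\sharp H_2=H_1L^\sharp$, and that $\eta_iH_i$ is symmetric. If a real number $c$ is in the resolvent set of $H_i$, then $\eta_i(H_i-c)$ is symmetric and onto, hence self-adjoint. In that case $H_i^\dagger=\eta_iH_i\eta_i^{-1}$.
\item[(c)] For any closed densely defined $G$, the operator $G\oplus G^\dagger$ is its own partner. Take $L=1\oplus G^\dagger$, and let $\eta_1=\eta_2$ exchange the two summands. Then $L^\sharp=G\oplus1$.
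\end{enumerate}

Identify $\C^k$ with $\C[t]/(t^k)$, with orthonormal basis $1,t,\dots,t^{k-1}$. Let $J_k$ be multiplication by $t$, and let $F_kt^p:=t^{k-1-p}$, so that $F_kJ_kF_k=J_k^\dagger$. We say that a Hamiltonian {\em has a Jordan form} if it is similar to
\begin{equation}
H=S+N,\qquad S=\bigoplus_{k\geq1}A_k\otimes1,\qquad N=\bigoplus_{k\geq1}1\otimes J_k,
\label{jf}
\end{equation}
acting in $\cH=\bigoplus_k{\cal K}_k\otimes\C^k$. Here $A_k$ is a normal, possibly unbounded, operator in ${\cal K}_k$, and each bounded subset of $\C$ meets the spectra of only finitely many $A_k$. The class contains all matrices, all operators similar to normal ones, and all Hamiltonians with a discrete spectrum and a Riesz basis of Jordan chains.

Let $E$ be the spectral measure of $S$, let $\mu$ be a finite scalar measure equivalent to $E$, and put $\cH(\Delta):=E(\Delta)\cH$. Let $m_k(z)\in\{0,1,\dots,\infty\}$ be the spectral multiplicity of $A_k$ at $z$. It is defined $\mu$-almost everywhere and counts the Jordan blocks of size $k$ at energy $z$. We set $m_k(0):=\dim\ker A_k$. With $F:=\bigoplus_k1\otimes F_k$ we have
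\begin{equation}
FH^\dagger F=S^\dagger+N,
\label{adj}
\end{equation}
which is (\ref{jf}) with $A_k^\dagger$ in place of $A_k$.

Now let $H$ and $H'$ be of the form (\ref{jf}), and let $X$ be a closed operator such that $H'Xx=XHx$ whenever $x\in\cH(\Delta)$ with $\Delta$ bounded. For bounded $\Delta,\Delta'$, the operator $Y:=E'(\Delta')X|_{\cH(\Delta)}$ is bounded by the closed graph theorem. It intertwines the restrictions of $H$ and $H'$, each of which is the sum of a bounded normal operator and a commuting nilpotent one. Dunford's theorem \cite[Chapter~XV]{ds} states that a bounded operator commuting with such a sum commutes with the spectral measure of the normal part. Applying it to the direct sum of the two restrictions gives $YE(\cdot)=E'(\cdot)Y$. Letting $\Delta'$ increase to $\C$, we see that $X$ maps $\cH(\Delta)$ into $\cH'(\Delta)$ and intertwines the spectral measures there. It therefore also intertwines $N$ and $N'$.

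If this map is bijective, it induces an isomorphism between the quotients
\[
(\ker N\cap\ran N^{k-1})/(\ker N\cap\ran N^k)
\]
formed in $\cH(\Delta)$ and in $\cH'(\Delta)$. These quotients are the spectral subspaces of $A_k$ and $A_k'$ for $\Delta$. The isomorphism intertwines their spectral measures, and so does the unitary factor in its polar decomposition. We thus have the following.

\begin{itemize}
\item[] {\bf Lemma~1}: For bounded $\Delta$, the operator $X$ maps $\cH(\Delta)$ boundedly into $\cH'(\Delta)$ and intertwines $E$ with $E'$ and $N$ with $N'$. If this map is bijective, the parts of $A_k$ and $A'_k$ over $\Delta$ are unitarily equivalent for all $k$.
\end{itemize}

\section{Zero Modes}

Let $N_1$ and $N_2$ be nilpotent operators in $V_1$ and $V_2$, where $N_i$ is an orthogonal sum of $m_k^{(i)}\leq\infty$ blocks $J_k$, with finitely many sizes $k$. Suppose that they are partners. Then
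\[
Q:=\begin{pmatrix}0&L^\sharp\\ L&0\end{pmatrix}
\]
is bounded and nilpotent, exchanges $V_1$ and $V_2$, and satisfies $Q^2=N_1\oplus N_2$. It is Hermitian for the form $[v,w]:=\br v|(\eta_1\oplus\eta_2)w\kt$.

The usual construction of a Jordan basis, carried out with graded complements, gives an algebraic basis of $V_1\oplus V_2$ consisting of chains $v,Qv,\dots,Q^{l-1}v$ with $v\in V_1$ or $v\in V_2$. Let $\alpha_k$ and $\beta_k$ count the chains of length $2k+1$ that start in $V_2$ and in $V_1$ respectively, and let $e_k$ count those of length $2k$. All infinite cardinals are recorded as $\infty$. Counting the chains of $Q^2$ gives
\[
m^{(1)}_k=\alpha_k+\beta_{k-1}+e_k,\qquad m^{(2)}_k=\alpha_{k-1}+\beta_k+e_k.
\]

Consider the Hermitian form $[Q^{2k-1}v,w]$ on $\ker Q^{2k}$. The range of $Q^{2k}=N_1^k\oplus N_2^k$ is closed, so it is the $[\cdot,\cdot]$-orthogonal complement of $\ker Q^{2k}$. Hence the radical of the form consists of the $v$ with $Q^{2k-1}v\in\ran Q^{2k}$. The quotient by the radical has as a basis the initial vectors of the chains of length $2k$. This quotient is the direct sum of its parts coming from $V_1$ and $V_2$, and the form vanishes on each part. By nondegeneracy, $e_k$ is even if it is finite. So there are $\alpha_k,\beta_k,\gamma_k\in\{0,1,\dots,\infty\}$ such that
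\begin{equation}
m^{(1)}_k=\alpha_k+\beta_{k-1}+2\gamma_k,\qquad m^{(2)}_k=\alpha_{k-1}+\beta_k+2\gamma_k\qquad(k\geq1).
\label{zero}
\end{equation}

Conversely, (\ref{zero}) says that $(N_1,N_2)$ is a direct sum of pairs of the forms $(J_k,J_{k+1})$, $(J_{k+1},J_k)$ and $(J_k\oplus J_k,J_k\oplus J_k)$, where $J_0$ acts in the zero space. Pairs of the last type are partners by (c), since $J_k^\dagger$ is unitarily equivalent to $J_k$. For the others, grade $\C^{2k+1}$ by the parity of the power of $t$. The operator $J_{2k+1}$ is odd and is pseudo-Hermitian for the even metric $F_{2k+1}$. Its square is $J_{k+1}$ on the even part and $J_k$ on the odd part, so its restriction to the even part serves as $L$. All these operators are uniformly bounded, and (a) applies.

\begin{itemize}
\item[] {\bf Proposition~1}: $N_1$ and $N_2$ are partners if and only if (\ref{zero}) has a solution.
\end{itemize}
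In finite dimensions this is contained in the canonical forms of \cite{mmx,rw2}. The argument above also covers infinite multiplicities, where $L$ need not have closed range.

\section{A Parity Obstruction at Small Real Energies}

Call a sequence $(m_k)_{k\geq1}$ in $\{0,1,\dots,\infty\}$, with finitely many nonzero terms, {\em balanced} if
\begin{equation}
\begin{gathered}
m_a+\dots+m_b\ \mbox{ is even or infinite}\\
\mbox{whenever } 2\leq a\leq b \mbox{ and } m_{a-1}=m_{b+1}=0.
\end{gathered}
\label{bal}
\end{equation}
For matrices this is the classical condition for a nilpotent to have a square root \cite{cl}.

Let $N$ act in $\bigoplus_{k\leq n}{\cal M}_k\otimes\C^k$ as in (\ref{jf}), with $\dim{\cal M}_k=m_k$, and write $X^\star:=FX^\dagger F$. Suppose that $\lambda\in[-1,1]$ and that $L,X_1,X_2$ commute with $N$ and satisfy
\begin{equation}
L^\star X_2L=X_1(\lambda+N),\qquad \|L\|,\ \|X_i\|,\ \|X_i^{-1}\|\leq C.
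\label{fib}
\end{equation}
We show that $(m_k)$ is balanced if $\lambda$ is small. The smallness must not depend on the $m_k$, so a compactness argument is not available. We use a winding number instead.

For $d=|k-l|,|k-l|+2,\dots,k+l-2$, let $T^d_{lk}:\C^k\to\C^l$ be multiplication by $t^{(d+l-k)/2}$. These maps form a basis of the intertwiners of $J_k$ and $J_l$, and
\[
T^d_{jl}T^e_{lk}=T^{d+e}_{jk},\qquad F_k(T^d_{lk})^\dagger F_l=T^d_{kl},
\]
where $T^{d+e}_{jk}:=0$ if $d+e\geq j+k$. Every bounded $X$ commuting with $N$ is uniquely a sum $\sum x^d_{lk}\otimes T^d_{lk}$, and $\|x^d_{lk}\|\leq\|X\|$.

Fix $a,b$ as in (\ref{bal}) with $r:=m_a+\dots+m_b$ finite and nonzero. Define the $r\times r$ matrix polynomial
\[
\widehat X(s):=\Big(\sum_d s^d\,x^d_{lk}\Big)_{a\leq l,k\leq b}.
\]
Then $\widehat1=1$, $\widehat N(s)=s^2$ and $\widehat{X^\star}(s)=\widehat X(s^*)^\dagger$. Since $d\equiv k-l$ modulo $2$, the matrix $\widehat X(-s)$ is conjugate to $\widehat X(s)$ by the block diagonal matrix with entries $(-1)^k$. Thus $\det\widehat X(s)$ is even in $s$. Moreover, for $|s|\leq1$,
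\begin{equation}
\|\widehat{XY}(s)-\widehat X(s)\widehat Y(s)\|\leq c_n\|X\|\,\|Y\|\,|s|^4,
\label{mult}
\end{equation}
where $c_n$ depends only on $n$. Indeed, the $(j,k)$ blocks of the two terms differ by products $\pm s^{d+e}x^d_{jl}y^e_{lk}$ of two kinds. In the first kind $l\notin[a,b]$. As $m_{a-1}=m_{b+1}=0$, this forces $d,e\geq2$. In the second kind $d+e\geq j+k\geq4$.

In the rest of the argument all constants depend only on $n$ and $C$. Applying (\ref{mult}) to $X_iX_i^{-1}=1$ shows that $\widehat X_i(s)$ has a uniformly bounded inverse for small $s$. Applying it to (\ref{fib}) gives
\[
\widehat X_1(s)^{-1}\widehat L(s^*)^\dagger\widehat X_2(s)\widehat L(s)=s^2+\lambda+R(s),\qquad\|R(s)\|=O(|s|^4).
\]
Choose $\rho\in(0,1)$ so that, for $|s|\leq\rho$, the $\widehat X_i(s)$ are invertible and $\|R(s)\|\leq|s|^2/2$. Let $|\lambda|<\rho^2/2$. On the circle $|s|=\rho$, the matrix $s^2+\tau(\lambda+R(s))$ is invertible for all $\tau\in[0,1]$. So the determinant of the right-hand side has winding number $2r$.

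The determinant of the left-hand side is $f(s)f(s^*)^*$ times a holomorphic function without zeros in the disk, where $f:=\det\widehat L$. By the argument principle, $f$ has exactly $r$ zeros in the disk. Since $f$ is even, $r$ is even. This proves the following.

\begin{itemize}
\item[] {\bf Proposition~2}: There is $\epsilon=\epsilon(n,C)>0$ such that (\ref{fib}) with $|\lambda|<\epsilon$ implies that $(m_k)$ is balanced.
\end{itemize}

\section{Intertwining Hamiltonians with a Jordan Form}

Let $H_1$ and $H_2$ have Jordan forms. By (a) we may take them to be of the form (\ref{jf}).

Suppose first that they are partners. By (b), Lemma~1 applies to $L$ and $L^\sharp$. Over each annulus $2^j\leq|z|<2^{j+1}$, both $L^\sharp L$ and $LL^\sharp$ are invertible, so $L$ is bijective there. Summing over $j\in\Z$, we find that $A_k^{(1)}$ and $A_k^{(2)}$ are unitarily equivalent off their kernels.

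By (b) and (\ref{adj}), Lemma~1 also applies to $X_i:=F\eta_i$, which intertwines $H_i$ with $S_i^\dagger+N_i$. Hence $X_i$ commutes with $N_i$, and $X_iE_i(\Delta)=E_i(\Delta^*)X_i$, where $\Delta^*$ is the complex conjugate set. Since $X_i$ is invertible, it maps $\cH_i(\Delta)$ onto $\cH_i(\Delta^*)$. Thus $A_k^{(i)}$ is unitarily equivalent to its adjoint.

It also follows that $\eta_i$ commutes with $E_i(\Delta)$ for $\Delta\subseteq\R$. For such bounded $\Delta$, Equations (\ref{ps}) therefore restrict to the spaces $\cH_i(\Delta)$. For $\Delta=\{0\}$, Proposition~1 gives (\ref{zero}). For $\Delta=[-1,1]\setminus\{0\}$, identify the two restricted Jordan forms by the unitary equivalences just found. Then $L$ and $X_i^{\pm1}$ are bounded and commute with $E$ and $N$, so they decompose in the direct integral that diagonalizes $S$. The identity $L^\dagger\eta_2L=\eta_1H_1$ becomes (\ref{fib}) for almost every $\lambda\in\Delta$, with a common $n$ and $C$. By Proposition~2, $(m_k^{(1)}(\lambda))$ is balanced for almost every small real $\lambda\neq0$.

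Conversely, suppose that these three conclusions hold, the last one for $0<|\lambda|<\epsilon\leq1$. The parts over $\{0\}$ are partners by Proposition~1. The remaining parts are unitarily equivalent to a single $H$, and we must show that $H$ is its own partner. We treat three regions separately.

\begin{itemize}
\item[] {\bf Case I.} Nonreal energies.\\
Let $G$ be the part of $H$ over the open upper half-plane. Since $A_k$ is unitarily equivalent to $A_k^\dagger$, Equation (\ref{adj}) shows that the part over the lower half-plane is unitarily equivalent to $G^\dagger$. Now apply (c).

\item[] {\bf Case II.} Real energies with $|\lambda|\geq\epsilon$.\\
Put $B:={\rm sgn}(S)+N|S|^{-1}$. This operator has a bounded inverse: use a Neumann series over $|\lambda|\geq2$, and the nilpotency of $N$ over $\epsilon\leq|\lambda|<2$. Since $FB=B^\dagger F$, we may take
\[
L=|S|^{1/2},\qquad\eta_1=F,\qquad\eta_2=FB.
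\]
Then $L^\sharp=|S|^{1/2}B$. As $B^{\pm1}$ commute with $E$, we have $L^\sharp L=LL^\sharp=|S|B=H$, with the correct domains.

\item[] {\bf Case III.} Real energies with $0<|\lambda|<\epsilon$.\\
Changing the sign of $\eta_2$ changes the signs of both partners, and $-J_k$ is unitarily equivalent to $J_k$. So it suffices to treat $\lambda>0$. Split $(0,\epsilon)$ into countably many Borel sets on which $(m_k(\lambda))$ is constant.

On each set we group the blocks as follows. Consider a maximal run of consecutive sizes that occur. If it has infinitely many blocks, set aside pairs of equal blocks so as to leave a finite even number, with every size of the run still present. List the blocks by decreasing size and pair off neighbors. By (\ref{bal}), a block can be left over only if it has size one. Thus $N$ is a sum of copies of $J_k\oplus J_k$ with $k\geq1$ and of $J_{k+1}\oplus J_k$ with $k\geq0$.

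The first type is covered by (c), with $G=\lambda+J_k$. For the second type, write $J_{k+1}\oplus J_k=Q^2$ with $Q=J_{2k+1}$, and let $\Gamma t^p:=(-1)^pt^p$. Then $\Gamma$ anticommutes with $Q$ and commutes with $F_{2k+1}$. The choice
\[
L=Q+\sqrt\lambda\;\Gamma,\qquad\eta_1=\eta_2=F_{2k+1}
\]
gives $L^\sharp=L$ and $L^2=\lambda+Q^2$. In both types $\|L\|\leq2$ and the metrics are unitary, so (a) applies.
\end{itemize}

We have proved our main result.

\begin{itemize}
\item[] {\bf Theorem~1}: Two Hamiltonians $H_1$ and $H_2$ that have Jordan forms are pseudo-superpartners if and only if the following hold.
\begin{enumerate}
\item For each $k$, the normal operators $A_k^{(1)}$, $A_k^{(2)}$ and $A_k^{(1)\dagger}$ are unitarily equivalent off their kernels.
\item The numbers $m_k^{(i)}=m_k^{(i)}(0)$ of Jordan blocks at zero admit a solution of (\ref{zero}).
\item There is $\epsilon>0$ such that $(m_k^{(1)}(\lambda))_{k\geq1}$ is balanced for almost every real $\lambda$ with $0<|\lambda|<\epsilon$.
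\end{enumerate}
\end{itemize}
By Lemma~1 and (\ref{adj}), condition~1 says that $H_1$, $H_2$ and $H_1^\dagger$ become similar once their generalized kernels are removed. If only $k=1$ occurs, conditions~2 and~3 hold automatically.

\begin{itemize}
\item[] {\bf Corollary~1}: Let $H_1$ and $H_2$ be similar to normal operators, with arbitrary spectra. They are pseudo-superpartners if and only if $H_1$, $H_2$ and $H_1^\dagger$ are similar off their kernels.
\end{itemize}
For discrete spectra this is \cite[Theorem~3]{m1}. For continuous spectra it confirms the expectation stated there.

With Jordan blocks that expectation fails. Consider
\[
H=\begin{pmatrix}-d^2/dx^2&0\\1&-d^2/dx^2\end{pmatrix}
\]
on the half-line, with Dirichlet boundary conditions. It is pseudo-Hermitian for $F$ and has no eigenvalues. However, $m_2(\lambda)=1$ and $m_1(\lambda)=m_3(\lambda)=0$ for $\lambda>0$, so condition~3 fails. Hence $H$ has no partner with a Jordan form, not even itself. In contrast, $H+c$ is its own partner for every $c>0$. So is the same expression on the whole line, where $m_2(\lambda)=2$.

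\section{Hamiltonians without a Jordan Form}

We now assume only that zero is, for each $H_i$, a point of the resolvent set or an isolated eigenvalue of finite algebraic multiplicity. The Riesz projection at zero splits $H_i$ into a nilpotent matrix $N_i$ on a space $V_i$ and an operator $H_i'$ in $\cH_i'$ that has a bounded inverse.

For a closed densely defined $T$ in $\cH$, let $\cF(T):={\rm Dom}(|T|^{1/2})$ with its graph norm. This is the interpolation space $[\cH,{\rm Dom}(T)]_{1/2}$ \cite{li}. It therefore depends only on ${\rm Dom}(T)$ and is compatible with similarities and direct sums. Call (\ref{ps}) {\em regular} if ${\rm Dom}(L)=\cF(H_1)$, as is the case in ordinary supersymmetry. Let $\widetilde H_1'$ be the part of $H_1'$ in the Hilbert space $\cF(H_1')$. It is similar to the Aluthge transform $|H_1'|^{1/2}H_1'|H_1'|^{-1/2}$.

By (a) we may assume that $V_i\perp\cH_i'$. Suppose that (\ref{ps}) holds and is regular. By (b), $H_i^\dagger=\eta_iH_i\eta_i^{-1}$, so $\eta_i$ is block diagonal. Also, $L$ maps $V_1=\ker H_1^n$ into $V_2=\ker H_2^n$ for large $n$, and $L^\sharp$ maps $V_2$ into $V_1$. Taking pseudo-adjoints in the latter statement shows that $L$ maps ${\rm Dom}(L)\cap\cH_1'$ into $\cH_2'$. So (\ref{ps}) splits. The first summand gives (\ref{zero}). In the second, $H_1'$ is pseudo-Hermitian. The part $L'$ of $L$ is injective because $H_1'$ is, and onto because $H_2'$ is. Hence $L'$ is an isomorphism of $\cF(H_1')$ onto $\cH_2'$, and $H_2'=L'\widetilde H_1'L'^{-1}$.

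Conversely, let $H_1'$ be pseudo-Hermitian for $\eta_1$. Then $K:=\eta_1H_1'$ is self-adjoint with a bounded inverse. As in the Bogn\'ar--Kr\'amli factorization \cite{bk}, put $L':=|K|^{1/2}$ and $\eta_2:={\rm sgn}(K)$. Then $L'^\sharp L'=H_1'$ and ${\rm Dom}(L')=\cF(K)=\cF(H_1')$. Moreover, $L'L'^\sharp=L'\widetilde H_1'L'^{-1}$ is similar to $\widetilde H_1'$. Together with (a) and Proposition~1, this gives the following.

\begin{itemize}
\item[] {\bf Theorem~2}: Under the above assumption at zero, $H_1$ and $H_2$ admit a regular factorization (\ref{ps}) if and only if $H_1'$ is pseudo-Hermitian, $H_2'$ is similar to $\widetilde H_1'$, and the Jordan blocks at zero admit a solution of (\ref{zero}).
\end{itemize}
If $H_1$ is bounded, regularity is automatic and $\widetilde H_1'=H_1'$. If $H_1'+c$ is maximal accretive and invertible for some real $c$, then $(H_1'+c)^{1/2}$ has domain $\cF(H_1')$ \cite{li} and gives a similarity between $\widetilde H_1'$ and $H_1'$. This covers $p^2+ix^3$, whose eigenfunctions do not form a Riesz basis \cite{sk}.

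\section{Application: Weak Pseudo-Hermiticity Is Weaker}

Theorem~1 asks only for similarity to the adjoint, whereas Theorem~2 asks for pseudo-Hermiticity. We show that this difference is unavoidable. Like Babenko's conditional bases \cite{ba}, our example uses weighted exponentials. The weight is chosen so that a translation turns it into its reciprocal, up to a bounded factor. A metric would then have a real symbol that varies slowly and yet changes sign.

Give $\T=\R/2\pi\Z$ its normalized measure. Fix an integer $q\geq2$ and let $a:=\pi/q$. Divide $\T$ into the cells $x=ja+y$ with $-q<j\leq q$ and $|y|\leq a/2$, and set
\begin{equation}
u(y):=\frac14\log\frac{a}{2|y|},\qquad
v(x):=(-1)^j\max\big\{0,\ \min\{u(y),q\}-|j|\big\}.
\label{v}
\end{equation}
The function $v$ is bounded and even, it vanishes at the ends of the cells, and
\begin{equation}
|v(x)+v(x+a)|\leq1.
\label{shift}
\end{equation}
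The functions $\psi_n:=e^{-v}e^{inx}$ and $\phi_n:=e^{v}e^{inx}$, with $n\in\Z$, form a biorthonormal system in $L^2(\T)$, and each family has dense span.

We first bound the partial sums uniformly in $q$. The mean of $(b/|y|)^{1/2}$ over a subinterval of $[-b,b]$ that contains $b$ or $-b$ is at most $4$. If an arc $I$ lies in one cell, let $y_0$ be its endpoint farthest from the center, and let $c_I$ be the value of $v$ there. Then $e^{2|v-c_I|}\leq(|y_0|/|y|)^{1/2}$ on $I$. Any other arc is a union of intervals, each lying in a cell and containing one of its ends. For such an arc take $c_I=0$ and use $e^{2|v|}\leq(a/2|y|)^{1/2}$. In both cases the mean of $e^{2|v-c_I|}$ over $I$ is at most $4$. In particular $\|\phi_n\|^2\leq4$, and the weight $w=e^{-2v}$ satisfies
\[
\sup_I\ \Big(\frac1{|I|}\int_Iw\Big)\Big(\frac1{|I|}\int_Iw^{-1}\Big)\leq16.
\]
By the Hunt--Muckenhoupt--Wheeden theorem \cite{hmw}, the Fourier projections onto intervals of frequencies are bounded on $L^2(w)$ by a constant that depends only on the bound for this supremum. Hence there is $B_0$, independent of $q$, $n_1$ and $n_2$, with
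\begin{equation}
\Big\|\sum_{n=n_1}^{n_2}|\psi_n\kt\br\phi_n|\Big\|\leq B_0.
\label{basis}
\end{equation}

Let $\cH:=\bigoplus_{q\geq2}L^2(\T)$, with the above system in the $q$-th summand. List all the $\psi_n$ from all the summands as $\Psi_1,\Psi_2,\dots$, keeping the order $n=0,1,-1,2,-2,\dots$ within each summand. List the $\phi_n$ correspondingly as $\Phi_1,\Phi_2,\dots$. By (\ref{basis}), the projections $\Pi_m:=\sum_{l\leq m}|\Psi_l\kt\br\Phi_l|$ have norm at most $B_0$. So $\Pi_m$ and $\Pi_m^\dagger$ converge strongly to $1$, and $\{\Psi_m\}$ is a Schauder basis. The operator
\[
G:=\sum_{m\geq1}\Big(\frac1m-\frac1{m+1}\Big)\Pi_m
\]
is compact, and $G\Psi_m=\Psi_m/m$ and $G^\dagger\Phi_m=\Phi_m/m$. It is injective with dense range. Thus $H:=G^{-1}$ has a compact resolvent, and its spectrum consists of the simple eigenvalues $1,2,3,\dots$.

Define operators on each summand by
\[
(PTf)(x):=f(-x)^*,\qquad(Wf)(x):=e^{v(x)+v(x+a)}f(x+a).
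\]
The antiunitary involution $PT$ fixes every $\Psi_m$, so it commutes with $H$. By (\ref{shift}), $\|W^{\pm1}\|\leq e$ on all of $\cH$. Since $W\psi_n=e^{ina}\phi_n$, we have $WG=G^\dagger W$, and hence $H^\dagger=WHW^{-1}$.

Now suppose that $H^\dagger=\eta H\eta^{-1}$ for a metric $\eta$, and let $\|\eta^{\pm1}\|\leq C$. The eigenvalues are real and simple, so $\eta\Psi_m$ is a multiple of $\Phi_m$. Fix $q$. In the $q$-th summand $\eta\psi_n=\kappa_n\phi_n$, where $\kappa_n=\br\psi_n|\eta\psi_n\kt$ is real and
\[
|\kappa_n|^{-1}=|\br\phi_n|\eta^{-1}\phi_n\kt|\leq4C.
\]
Thus $\eta=e^vKe^v$ there, where $K$ is the Fourier multiplier with symbol $\kappa_n$.

Let $\delta:=(a/2)e^{-4q}$, let $f$ be $\sqrt{\pi/\delta}$ times the indicator function of $[-\delta,\delta]$, and let $g:=Kf$. The Fourier coefficients $\hat g(n)=\kappa_n\sqrt{\delta/\pi}\,\sin(n\delta)/(n\delta)$ are real, and
\begin{equation}
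|\hat g(n)|\geq\frac{\sqrt\delta}{12\,C}\qquad\mbox{for } 0\leq n\leq1/\delta.
\label{low}
\end{equation}
Since $\|f\|=1$ and $v=q$ on the support of $f$,
\begin{equation}
\|e^{q+v}g\|=\|\eta f\|\leq C.
\label{up}
\end{equation}

We claim that, everywhere on $\T$,
\begin{equation}
|1-e^{ix}|\,e^{-(q+v)}\leq\frac\pi q,\qquad|1+e^{iqx}|\,e^{-(q+v)}\leq\frac\pi q.
\label{pt}
\end{equation}
Where $v\geq0$, both expressions are at most $2e^{-q}\leq\pi/q$. Where $v<0$, the index $j$ is odd and $q+v\geq\max\{|j|,q-u\}$. The first expression is then at most $(|j|+\frac12)ae^{-|j|}\leq a$. For the second, $|1+e^{iqx}|=|1-e^{iqy}|\leq q|y|=\frac\pi2e^{-4u}$, so it is at most $\frac\pi2e^{-q}$. This proves (\ref{pt}). Combining (\ref{up}) and (\ref{pt}) with Parseval's identity gives
\begin{equation}
\sum_{n\in\Z}\Big(|\hat g(n+1)-\hat g(n)|^2+|\hat g(n+q)+\hat g(n)|^2\Big)\leq\frac{2\pi^2C^2}{q^2}.
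\label{par}
\end{equation}

At least $1/(2q\delta)$ of the windows $\{lq,lq+1,\dots,(l+1)q\}$, with $l\geq0$, lie in $[0,1/\delta]$. In each of them, either $\hat g$ has the same sign at the two ends, or it has opposite signs at two neighboring points. By (\ref{low}), each window therefore contributes at least $\delta/(36C^2)$ to (\ref{par}), and different windows contribute different terms. Hence
\[
\frac1{72\,C^2q}\leq\frac{2\pi^2C^2}{q^2},\qquad\mbox{that is,}\qquad q\leq144\,\pi^2C^4.
\]
This is false for large $q$. So $H$ is not pseudo-Hermitian, and by (b) it has no partner.

\begin{itemize}
\item[] {\bf Theorem~3}: There is a $PT$-symmetric Hamiltonian $H$ with a compact resolvent, simple eigenvalues $1,2,3,\dots$ and a Schauder basis of eigenvectors, which is similar to $H^\dagger$ but is not pseudo-Hermitian. It is not the pseudo-superpartner of any Hamiltonian.
\end{itemize}

Finally, the operator $1+G$ is bounded, invertible and similar to its adjoint. Suppose that $1+G=AB$ with $A$ and $B$ bounded and Hermitian. Then $B$ is bounded below, so it is a metric. Also $B(1+G)=BAB=(1+G)^\dagger B$, which makes $H$ pseudo-Hermitian. This contradicts Theorem~3.

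\begin{itemize}
\item[] {\bf Corollary~2}: There is a bounded invertible operator, differing from the identity by a compact one, that is similar to its adjoint and is not a product of two bounded Hermitian operators.
\end{itemize}

\section{Conclusion}

For Hamiltonians with a Jordan form, Theorem~1 decides the existence of a pseudo-supersymmetry from spectral multiplicities alone, whatever the spectrum. The simplest extension to arbitrary Hamiltonians would say that two invertible operators, similar to each other and to their adjoints, are partners. This holds in the presence of a Jordan form, but Section~7 shows that it is false in general, even for bounded operators. The correct statement for bounded invertible operators is the one in Theorem~2, with pseudo-Hermiticity as a separate condition. The same example answers the question in the title of \cite{m3}: weak pseudo-Hermiticity is strictly weaker.

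The obstructions we found disappear on doubling. If $H_1=BA$ and $H_2=AB$ with $A$ and $B$ bounded, and each $H_i$ is similar to its adjoint, then $H_1\oplus H_1$ and $H_2\oplus H_2$ are partners. Indeed, $L=A\oplus B^\dagger$ and the exchange metrics of (c) make $H_1\oplus H_1^\dagger$ and $H_2\oplus H_2^\dagger$ partners.

For Hamiltonians without a Jordan form, we have not classified the factorizations that are not regular, nor those for which zero lies in the essential spectrum.

\begin{thebibliography}{99}
\bibitem{m1} A.~Mostafazadeh, Pseudo-supersymmetric quantum mechanics and isospectral pseudo-Hermitian Hamiltonians, arXiv:math-ph/0203041.
\bibitem{m2} A.~Mostafazadeh, Pseudo-Hermiticity for a class of nondiagonalizable Hamiltonians, arXiv:math-ph/0207009.
\bibitem{ss} G.~Scolarici and L.~Solombrino, On the pseudo-Hermitian nondiagonalizable Hamiltonians, arXiv:quant-ph/0211161.
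\bibitem{acs} A.~A.~Andrianov, F.~Cannata and A.~V.~Sokolov, Non-linear supersymmetry for non-Hermitian, non-diagonalizable Hamiltonians: I, arXiv:math-ph/0610024.
\bibitem{mmx} C.~Mehl, V.~Mehrmann and H.~Xu, Structured decompositions for matrix triples: SVD-like concepts for structured matrices, Oper.\ Matrices {\bf 3} (2009).
\bibitem{rw2} A.~C.~M.~Ran and M.~Wojtylak, The pair of operators $T^{[*]}T$ and $TT^{[*]}$: $J$-dilations and canonical forms, Integral Equations Operator Theory {\bf 68} (2010).
\bibitem{kr} J.~S.~Kes and A.~C.~M.~Ran, On the relation between $XX^{[*]}$ and $X^{[*]}X$ in an indefinite inner product space, Oper.\ Matrices {\bf 1} (2007).
\bibitem{fl} H.~Flanders, Elementary divisors of $AB$ and $BA$, Proc.\ Amer.\ Math.\ Soc.\ {\bf 2} (1951) 871.
\bibitem{rw1} A.~C.~M.~Ran and M.~Wojtylak, Analysis of spectral points of the operators $T^{[*]}T$ and $TT^{[*]}$ in a Krein space, Integral Equations Operator Theory {\bf 63} (2009).
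\bibitem{prw} F.~Philipp, A.~C.~M.~Ran and M.~Wojtylak, Local definitizability of $T^{[*]}T$ and $TT^{[*]}$, arXiv:1004.1584.
\bibitem{sol} L.~Solombrino, Weak pseudo-Hermiticity and antilinear commutant, J.~Math.\ Phys.\ {\bf 43} (2002) 5439.
\bibitem{m3} A.~Mostafazadeh, Is weak pseudo-Hermiticity weaker than pseudo-Hermiticity?, arXiv:quant-ph/0605110.
\bibitem{rad} H.~Radjavi and J.~P.~Williams, Products of self-adjoint operators, Michigan Math.\ J.\ {\bf 16} (1969) 177.
\bibitem{ds} N.~Dunford and J.~T.~Schwartz, {\em Linear Operators, Part III}, Wiley, New York, 1971.
\bibitem{cl} G.~W.~Cross and P.~Lancaster, Square roots of complex matrices, Linear Multilinear Algebra {\bf 1} (1974) 289.
\bibitem{li} J.-L.~Lions, Espaces d'interpolation et domaines de puissances fractionnaires d'op\'erateurs, J.~Math.\ Soc.\ Japan {\bf 14} (1962) 233.
\bibitem{bk} J.~Bogn\'ar and A.~Kr\'amli, Operators of the form $C^*C$ in indefinite inner product spaces, Acta Sci.\ Math.\ (Szeged) {\bf 29} (1968) 19.
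\bibitem{sk} P.~Siegl and D.~Krej\v{c}i\v{r}\'{\i}k, On the metric operator for the imaginary cubic oscillator, Phys.\ Rev.\ D {\bf 86} (2012) 121702.
\bibitem{ba} K.~I.~Babenko, On conjugate functions, Dokl.\ Akad.\ Nauk SSSR {\bf 62} (1948) 157.
\bibitem{hmw} R.~Hunt, B.~Muckenhoupt and R.~Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, Trans.\ Amer.\ Math.\ Soc.\ {\bf 176} (1973) 227.
\end{thebibliography}

\end{document}
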